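\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\mexp}{\widetilde{\alpha}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Worst Singularities of Semistable Hypersurfaces\\
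and the Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every GIT semistable cubic hypersurface \(X\subset\PP^n\),
\(n\geq3\), has minimal exponent \(\mexp(X)\geq(n+5)/6\), with exactly four
exceptions.  The exceptions are the secant cubics of the four Severi
varieties, and they have \(\mexp(X)=(n+4)/6\).  No hypothesis is made on the
singular locus, the Hessian, or the orbit of \(X\).  The theorem gives the
least minimal exponent of a semistable cubic for \(3\leq n\leq9\) and for six
further values of \(n\).  Asymptotically it is optimal up to a factor of at
most \(10/9\).

The proof rests on a comparison valid for all cubic forms: the minimal
exponent lies between the normalized \(G\)-stable rank and half of that rank.
It follows that the minimal exponents of the Kronecker powers of a cubic form
decide whether it is semistable.

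In degree \(d\geq4\) we prove \(\mexp(X)\geq1/\lfloor d/2\rfloor\) and describe
the equality case.  We compute the least minimal exponent for all \(n\geq3\),
apart from Fano hypersurfaces of degrees five and seven.  For quintic
threefolds it is \(1/2\), and it occurs over a single point of the GIT boundary.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection*{The problem and the main theorem}

We work over \(\C\).  A nonzero form \(f\) of degree \(d\geq3\) in
\[
  N:=n+1
\]
variables defines a divisor \(X=V(f)\subset\PP^n\), which may be nonreduced.
Semistability always refers to the action of \(\SL(N)\).  We write
\(\mexp(X)\) for the global minimal exponent of \(X\), and \(\mexp_0(f)\) for
the minimal exponent of \(f\) at the origin of \(\C^N\).  A smaller exponent
means a worse singularity.

Park~\cite{Par25} proved that \(X\) is stable if \(\mexp(X)>(n+1)/d\), and
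semistable if equality holds.  Shibata found that the general closed orbit in
each of the twenty-one boundary components for quintic threefolds attains this
critical value~\cite{Shi26a}.  He then proved that, for all \(n\) and \(d\), it
is attained by the general member of each component of the strictly semistable
locus~\cite{Shi26b}.

Special semistable hypersurfaces can be much more singular, and they govern
the comparison between GIT and Hodge theory.  For cubic fourfolds and for
Calabi--Yau hypersurfaces, the locus \(\mexp(X)<(n+1)/d\) is exactly where the
map to the compactification defined by the Hodge bundle is
undefined~\cite{Laz10,Par25,Par26}.  We therefore study the converse to Park's
criterion: how singular can a semistable hypersurface be, and which
hypersurfaces are the worst?  Put
\[
  m(n,d):=\inf\bigl\{\mexp(X)\bigm|
  X\subset\PP^n\text{ semistable of degree }d\bigr\}.
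\]
For cubics, Park proved \(m(n,3)\geq\max\{4/3,(n+1)/9\}\), and
\(m(n,3)\geq5/3\) for \(n\geq6\).  This answered a question of
Spotti--Sun~\cite{SS17}.  The exact value was known for \(n\leq5\), where the
semistable cubics have been classified.

Two notions enter the statement below.  The \emph{normalized \(G\)-stable
rank} \(\rho(f)\) of a cubic form is the least sum of nonnegative weights that
can be given to a system of linear coordinates so that all monomials of \(f\)
have weight at least one.  The \emph{Kronecker power} \(f^{\boxtimes\ell}\) is
the cubic form in \(N^\ell\) variables whose symmetric trilinear form is the
\(\ell\)-th tensor power of that of \(f\).

\begin{theoremA}[The worst singularities of semistable hypersurfaces]
Let \(n\geq3\).
\begin{enumerate}
\item Every semistable cubic hypersurface \(X\subset\PP^n\) satisfies
\[
  \mexp(X)\geq\frac{n+5}{6},
\]
with exactly four exceptions up to projective equivalence.  These are the
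Severi cubics of Table~\ref{tab:severi}, for which \(\mexp(X)=(n+4)/6\).

\item With the same four exceptions, every semistable cubic satisfies
\(\dim\Sing(X)\leq(2n-5)/3\).

\item The number \(m(n,3)\) takes the values in Table~\ref{tab:cubic-values}.
For \(n\geq27\),
\[
  \frac{n+5}{6}\leq m(n,3)<\frac{5(n+1)}{27}+4.
\]

\item Every nonzero cubic form \(f\), semistable or not, satisfies
\[
  \frac{\rho(f)}2+\frac16\leq\mexp_0(f)\leq\rho(f).
\]
It is semistable if and only if
\(\mexp_0(f^{\boxtimes\ell})>N^\ell/6\) for all \(\ell\geq1\).

\item Every semistable hypersurface \(X\subset\PP^n\) of degree \(d\geq4\)
satisfies \(\mexp(X)\geq1/\lfloor d/2\rfloor\).  Equality holds if and only if
\(X\) contains a quadric with multiplicity \(\lfloor d/2\rfloor\).  Moreover,
\[
  m(n,d)=
  \begin{cases}
    2/d     & d\text{ even},\\
    2/(d-1) & d\text{ odd},\ d\geq n+1,\\
    2/(d-3) & d\text{ odd},\ 9\leq d\leq n.
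  \end{cases}
\]
\end{enumerate}
\end{theoremA}

Item~(1) is the main result.  The theorem does not give the exact value of
\(m(n,3)\) outside Table~\ref{tab:cubic-values}.  In higher degree it leaves
open the exact value when \(d\in\{5,7\}\) and \(n\geq d\).

\subsection*{The four exceptional cubics at a glance}

For \(a=1,2,4,8\), let \(F_a\) be the determinant on the Hermitian
\(3\times3\) matrices over the complex composition algebra of dimension \(a\).
It is a cubic form in \(3a+3\) variables, and we call \(V(F_a)\) a
\emph{Severi cubic}.  Its singular locus is the Severi variety \(Z_a\) of
matrices of rank one, which has dimension \(2a\), and \(V(F_a)=\Sec(Z_a)\).
Each \(F_a\) is fixed by a semisimple group, so all four exceptions lie on the
GIT boundary.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ccllcc@{}}
\toprule
\(a\) & \(n\) & Cubic form \(F_a\) & Singular locus \(Z_a\) & Group & \(\mexp\)\\
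\midrule
1 & 5  & symmetric \(3\times3\) determinant & Veronese surface & \(\SL(3)\) & \(3/2\)\\
2 & 8  & \(3\times3\) determinant & \(\PP^2\times\PP^2\) & \(\SL(3)\times\SL(3)\) & \(2\)\\
4 & 14 & \(6\times6\) Pfaffian & \(\operatorname{Gr}(2,6)\) & \(\SL(6)\) & \(3\)\\
8 & 26 & Cartan cubic & Cayley plane & \(E_6\) & \(5\)\\
\bottomrule
\end{tabular}
\caption{All semistable cubics with \(n\geq3\) and \(\mexp<(n+5)/6\).}
\label{tab:severi}
\end{table}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}l*{13}{c}@{}}
\toprule
\(n\) & 3&4&5&6&7&8&9&13&14&15&25&26&27\\
\midrule
\(m(n,3)\) & \(\frac43\)&\(\frac32\)&\(\frac32\)&\(\frac{11}6\)&2&2&\(\frac73\)
 &3&3&\(\frac{10}3\)&5&5&\(\frac{16}3\)\\
Previous lower bound & \(\frac43\)&\(\frac32\)&\(\frac32\)&\(\frac53\)&\(\frac53\)
 &\(\frac53\)&\(\frac53\)&\(\frac53\)&\(\frac53\)&\(\frac{16}9\)&\(\frac{26}9\)
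 &3&\(\frac{28}9\)\\
\bottomrule
\end{tabular}
\caption{Exact values of \(m(n,3)\), compared with the bounds of~\cite{Par25}.}
\label{tab:cubic-values}
\end{table}

\subsection*{Why the Severi varieties appear}

Let \(p\) be a singular point of a semistable cubic.  The local equation has a
quadratic part, of some rank \(r\), and its cubic part restricts to a form
\(C\) on the kernel of the quadratic part.  Thom--Sebastiani and the
Hilbert--Mumford criterion give, respectively,
\[
  \mexp_p(X)\geq\frac r2+\mexp_0(C),
  \qquad
  r+\rho(C)\geq\frac N3+1.
\]
The form \(C\) need not be semistable.  For this reason the induction is
carried out for all cubic forms, with \(\rho\) in place of \(N/3\).  It yields
item~(4), and then item~(1) follows at every point with \(C\neq0\).

At a point where item~(1) fails, the second inequality is an equality.  The
cubic therefore has a semistable one-parameter-subgroup limit.  On this limit,
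the locus where the minimal exponent is least is forced to be smooth of
dimension \(2(n-2)/3\), and Zak's theorem identifies it.  Finally, any
difference between the cubic and its limit that cannot be removed by a linear
change of coordinates raises the exponent by at least \(1/6\).

\subsection*{Proof map for Theorem~A}

Item~(4) is proved first, in Theorem~\ref{thm:rank} and
Corollary~\ref{cor:kronecker}.  Item~(1) is Theorem~\ref{thm:gap}, whose three
stages are Propositions~\ref{prop:local}, \ref{prop:limit},
and~\ref{prop:rigidity}.  Items~(2) and~(3) are
Corollary~\ref{cor:singular-locus} and Proposition~\ref{prop:sharpness}.
Item~(5) is Theorem~\ref{thm:higher-degree} and is independent of the others.
No proof uses a computer.

\subsection*{Relation to earlier work and organization of the paper}

The closest earlier result is Park's bound; Section~\ref{sec:comparison}
compares the two arguments.  Up to normalization, \(\rho\) is the symmetric
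version, due to Kazhdan--Polishchuk~\cite{KP21}, of Derksen's \(G\)-stable
rank~\cite{Der22}.  Jiang~\cite{Jia22} used such a rank as an upper bound for
log canonical thresholds.  The upper bound in item~(4) is likewise an instance
of the known weighted estimate for minimal exponents~\cite{CDM25}, so the new
part is the lower bound.  We use Zak's classification of Severi
varieties~\cite{Zak93} and do not reprove it.  For reduced plane curves, the
problem studied here was solved by Cheltsov~\cite{Che17}.

Section~\ref{sec:preliminaries} collects the facts we need on semistability
and minimal exponents.  Section~\ref{sec:rank} compares \(\mexp_0\) with
\(\rho\).  Section~\ref{sec:gap} proves the main result, and
Section~\ref{sec:consequences} treats its consequences and sharpness.
Section~\ref{sec:higher-degree} deals with \(d\geq4\), including quintic
threefolds.

\section{Numerical criterion and minimal exponents}
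\label{sec:preliminaries}

\subsection{Numerical criterion}

\begin{definition}
Let \(f\) be a form in \(N\) variables.  An \emph{admissible weighting} of
\(f\) is a system of linear coordinates, together with rational weights
\(w_1,\ldots,w_N\) of arbitrary sign, such that every monomial occurring in
\(f\) has weight at least one.  Its \emph{total weight} is
\(|w|:=w_1+\cdots+w_N\).  For a cubic form \(f\), put
\[
  \rho(f):=\inf\bigl\{|w|\bigm|
  w\text{ admissible and }w_i\geq0\text{ for all }i\bigr\}.
\]
\end{definition}

Thus \(\rho(0)=0\).  For \(f\neq0\) we have
\begin{equation}
\label{eq:rho-range}
  \frac13\leq\rho(f)\leq\frac N3,
\end{equation}
since a cubic monomial has weight at most \(3|w|\) when \(w\) is nonnegative,
and the constant weighting \(1/3\) is admissible.

\begin{lemma}[Hilbert--Mumford criterion]
\label{lem:hm}
Let \(f\) be a semistable form of degree \(d\).  Every admissible weighting
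satisfies \(|w|\geq N/d\).  If equality holds, then the weight-one part of
\(f\) is semistable and has the same image as \(f\) in the GIT quotient.  In
particular, \(\rho(f)=N/3\) for a semistable cubic.
\end{lemma}

\begin{proof}
The numbers \(w_i-|w|/N\) have sum zero, so a positive multiple of them defines
a one-parameter subgroup \(\lambda\) of \(\SL(N)\).  With respect to these
numbers, each monomial of \(f\) has weight at least \(1-d|w|/N\).  If
\(|w|<N/d\), then \(\lambda(t)\cdot f\to0\) as \(t\to0\), which is impossible.
If \(|w|=N/d\), the limit is the weight-one part, and every invariant takes the
same value on it as on \(f\).
\end{proof}

Write a cubic form as \(f=\sum f_{ijk}x_ix_jx_k\) with \(f_{ijk}\) symmetric.
Call it \emph{balanced} if
\[
  \sum_{j,k}f_{ijk}\overline{f_{i'jk}}=\delta_{ii'}
  \qquad\text{for all }i,i'.
\]
Up to scaling, this says that the moment map vanishes at \(f\).  By the
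Kempf--Ness theorem~\cite{KN79}, balanced forms are semistable, and the closure
of the \(\SL(N)\)-orbit of a semistable form contains a nonzero multiple of a
balanced form.

\begin{lemma}
\label{lem:balanced}
Sums of balanced forms in disjoint sets of variables are balanced, and so are
Kronecker powers of balanced forms.  A nonzero cubic form fixed by a reductive
group acting irreducibly on \(\C^N\) is balanced in suitable coordinates.
\end{lemma}

\begin{proof}
The Hermitian matrix in the definition is block diagonal for a sum and is a
tensor power for a Kronecker power.  For the last assertion, choose
coordinates in which a maximal compact subgroup is unitary.  The matrix is
then scalar by Schur's lemma, and we rescale the coordinates.
\end{proof}

\subsection{Minimal exponents}

Let \(h\) be a nonzero holomorphic germ vanishing at \(p\), with local
Bernstein--Sato polynomial \(b_{h,p}(s)\).  Then \(-\mexp_p(h)\) is the largest
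root of \(b_{h,p}(s)/(s+1)\), and \(\mexp_p(h)=\infty\) if \(h\) is smooth at
\(p\).  This number is unchanged by analytic coordinate changes,
multiplication by units, and the addition of unused variables.  We put
\(\mexp(X):=\min_{p\in X}\mexp_p(X)\).  For the zero germ we use the convention
\(\mexp_0(0):=0\).  We need four standard properties.

\begin{enumerate}
\item[(M1)] \(\min\{\mexp_p(h),1\}=\lct_p(h)\geq1/\mult_p(h)\);
see~\cite{MP20,Laz04}.

\item[(M2)] In an algebraic family of hypersurfaces with a marked point, the
minimal exponent at that point is lower semicontinuous
\cite[Theorem~E]{MP20}.  In particular, the sets
\(\{p\in X\mid\mexp_p(X)\leq c\}\) are Zariski closed.

\item[(M3)] \(\mexp_0\bigl(h_1(y)+h_2(z)\bigr)=\mexp_0(h_1)+\mexp_0(h_2)\)
\cite[Theorem~0.8]{Sai94}.  We use this only when one summand is homogeneous.
A quadratic form of rank \(r\) has exponent \(r/2\).

\item[(M4)] Suppose that a regular function \(h\) is singular at \(p\), and
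that local coordinates have weights \(w_i\geq0\) for which all monomials of
\(h\) have weight at least one.  Then \(\mexp_p(h)\leq\sum w_i\).  For positive
weights this is \cite[Proposition~2.1]{CDM25}.  The general case follows by
replacing \(w_i\) with \(w_i+\varepsilon\).
\end{enumerate}

Suppose that \(X\) is singular along a subvariety of codimension \(c\) in
\(\PP^n\).  At a general point of this subvariety, the equation of \(X\) lies
in the square of an ideal generated by \(c\) local coordinates.  Hence (M4)
gives
\begin{equation}
\label{eq:codim}
  \mexp(X)\leq\frac c2.
\end{equation}

The next formula is due to Park \cite[Theorem~6.1]{Par25}.  We include a short
proof, because we apply it to arbitrary forms, including nonreduced ones.

\begin{lemma}[Cone formula]
\label{lem:cone}
Let \(f\neq0\) be a form of degree \(d\geq2\) in \(N\geq1\) variables, and let
\(X=V(f)\subset\PP^{N-1}\), with \(\mexp(\varnothing)=\infty\).  Then
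\[
  \mexp_0(f)=\min\{\mexp(X),N/d\}.
\]
\end{lemma}

\begin{proof}
At a nonzero point of the affine cone, the exponent of \(f\) equals that of
\(X\) at the corresponding point.  Thus the inequality \(\leq\) follows from
(M2) and (M4).

Let \(\mathcal D\) be the sheaf of differential operators on \(\C^N\).  Put
\(J:=(f,\partial_1f,\ldots,\partial_Nf)\) and
\[
  M:=\mathcal D[s]f^s/\mathcal D[s]Jf^s.
\]
At a point \(p\) of the cone, the minimal polynomial of \(s\) on \(M_p\) is
\(b_{f,p}(s)/(s+1)\).  Indeed, a relation \(P(s)f^{s+1}=(s+1)b(s)f^s\) implies
\(P(-1)\cdot1=0\).  Hence \(P=(s+1)P'+\sum P_i\partial_i\), and division by
\(s+1\) gives \(b(s)f^s\in\mathcal D[s]Jf^s\).  The converse follows on
multiplying by \(s+1\).

Suppose that \(\beta:=\mexp_0(f)<\mexp(X)\).  The generalized
\((-\beta)\)-eigenspace of \(s\) is then a nonzero direct summand of \(M\)
supported at the origin.  It is generated by the component \(u\) of \(f^s\).
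Choose a monomial \(x^\nu\) of maximal degree with \(x^\nu u\neq0\).  Euler's
identity gives
\[
  0=\sum_i\partial_ix_ix^\nu u=(N+|\nu|+ds)\,x^\nu u.
\]
Therefore \(\beta=(N+|\nu|)/d\geq N/d\).
\end{proof}

\section{\texorpdfstring{The minimal exponent and the \(G\)-stable rank of a
cubic form}{The minimal exponent and the G-stable rank of a cubic form}}
\label{sec:rank}

\subsection{Normal form at a singular point}

Let \(f\neq0\) be a cubic form in \(N\) variables, and let \(p\) be a singular
point of \(X=V(f)\).  Choose coordinates
\[
  x_0,\qquad y=(y_1,\ldots,y_r),\qquad z=(z_1,\ldots,z_k),
  \qquad N=1+r+k,
\]
such that \(p=(1:0:\cdots:0)\) and the coefficient of \(x_0\) in \(f\) is
\(q(y):=y_1^2+\cdots+y_r^2\).  Sorting the other terms by their degree in
\(y\), we obtain
\begin{equation}
\label{eq:normal-form}
  f=x_0q(y)+C(z)+\sum_{i=1}^ry_iQ_i(z)+R_2(y,z)+R_3(y).
\end{equation}
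Here \(C\) is a cubic form, the \(Q_i\) are quadratic forms, and \(R_j\) has
degree \(j\) in \(y\).  We write \(Q:=(Q_1,\ldots,Q_r)\), and \(O(j)\) denotes
a power series in \(z\) of order at least \(j\).

Near the origin, the equations \(\partial f(1,y,z)/\partial y_i=0\) have a
unique solution
\[
  y(z)=-\tfrac12Q(z)+O(3).
\]
We call \(g(z):=f(1,y(z),z)\) the \emph{residual germ}.  Substitution gives
\begin{equation}
\label{eq:residual}
  g=C-\frac14\sum_{i=1}^rQ_i^2+O(5).
\end{equation}
By the holomorphic splitting lemma, \(f(1,y,z)\) is analytically equivalent to
\(q(y)+g(z)\).

\begin{lemma}
\label{lem:exponent-step}
One has \(\mexp_p(X)=r/2+\mexp_0(g)\geq r/2+\mexp_0(C)\).
\end{lemma}

\begin{proof}
The equality is (M3).  Consider the family of nonzero polynomials
\[
  t^{-6}f(1,t^3y,t^2z)=q(y)+C(z)+t\sum_iy_iQ_i+t^2R_2+t^3R_3.
\]
Its exponent at the origin is \(\mexp_p(X)\) for \(t\neq0\), and
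\(r/2+\mexp_0(C)\) for \(t=0\).  Now apply (M2).
\end{proof}

\begin{lemma}
\label{lem:rank-step}
One has \(\rho(f)\leq r+\rho(C)\).  If \(f\) is semistable, then
\[
  r+\rho(C)\geq\frac N3+1.
\]
\end{lemma}

\begin{proof}
Take a nonnegative admissible weighting of \(C\), and give each \(y_i\) weight
one.  By \eqref{eq:normal-form}, we obtain an admissible weighting of \(f\) if
we give \(x_0\) either the weight \(0\) or the weight \(-1\).  The first choice
proves the first assertion.  The second choice and Lemma~\ref{lem:hm} prove the
second.
\end{proof}

\subsection{Dependent quadrics}

If the cubic and quartic terms of \eqref{eq:residual} both vanish, then \(g\)
may contribute nothing to the exponent.  The next lemma compensates for this by
lowering \(\rho(f)\).  Its tangent-space argument is the one used to bound
slice ranks in~\cite{AKZ21,CM22}.

\begin{lemma}
\label{lem:dependent}
If \(C=0\) and \(\sum_iQ_i^2=0\), then \(\rho(f)\leq r-\frac12\).
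\end{lemma}

\begin{proof}
Since \(f\neq0\) and \(C=0\), we have \(r\geq1\).  For \(y\in\C^r\), let
\(A_y\) be the symmetric \(k\times k\) matrix of the quadratic form
\(\sum_iy_iQ_i\).  The \(Q_i\) are algebraically dependent, so their Jacobian
matrix has rank less than \(r\) at every point.  In other words,
\[
  I:=\{(y,z)\in(\C^r\setminus\{0\})\times\C^k\mid A_yz=0\}
\]
surjects onto \(\C^k\).  Its fibers are stable under scaling of \(y\), so
\(\dim I\geq k+1\).

Over the locally closed set \(S_s:=\{y\neq0\mid\rank A_y=s\}\), the fibers of
\(I\) have dimension \(k-s\).  Hence \(\dim S_s\geq s+1\) for some \(s\).
Choose a smooth point \(\bar y\) of a component of \(S_s\) of maximal
dimension.  Let \(T\subset\C^r\) be the tangent space to that component at
\(\bar y\), and put \(K:=\ker A_{\bar y}\).  Then
\[
  t:=\dim T\geq s+1,
  \qquad
  \operatorname{codim}K=s.
\]
Along an arc \(y(\tau)\) in \(S_s\) through \(\bar y\), every \(z\in K\)
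extends to an arc \(z(\tau)\) with \(A_{y(\tau)}z(\tau)=0\).  Differentiating
and pairing with \(z\) gives \(z^{\mathsf T}A_{\dot y(0)}z=0\).  Thus
\(\sum_iy_iQ_i(z)\) vanishes on \(T\times K\).

Choose linear coordinates \((y',y'')\) and \((z',z'')\) with
\(T=\{y''=0\}\) and \(K=\{z''=0\}\), and assign the weights
\[
  x_0\mapsto0,\qquad y'\mapsto\tfrac12,\qquad y''\mapsto1,\qquad
  z'\mapsto0,\qquad z''\mapsto\tfrac12.
\]
A monomial of \(\sum_iy_iQ_i\) contains a variable \(y''\), or else contains
both a variable \(y'\) and a variable \(z''\).  All other monomials of \(f\)
have degree at least two in \(y\).  The weighting is therefore admissible, and
its total weight is
\[
  \frac t2+(r-t)+\frac s2\leq r-\frac12.\qedhere
\]
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}
\label{thm:rank}
Every nonzero cubic form \(f\) in \(N\geq1\) variables satisfies
\[
  \frac{\rho(f)}2+\frac16\leq\mexp_0(f)\leq\rho(f).
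\]
\end{theorem}

\begin{proof}
The upper bound is (M4).  We prove the lower bound by induction on \(N\).  If
\(\mexp_0(f)=N/3\), it follows from \eqref{eq:rho-range}; this covers \(N=1\).
Otherwise Lemma~\ref{lem:cone} gives a singular point \(p\in X\) with
\(\mexp_0(f)=\mexp_p(X)\).  Write \(f\) as in \eqref{eq:normal-form}.  There
are three cases.

If \(C\neq0\), the induction hypothesis applies to \(C\), because \(k<N\).
Lemmas~\ref{lem:exponent-step} and~\ref{lem:rank-step} give
\[
  \mexp_0(f)\geq\frac r2+\frac{\rho(C)}2+\frac16\geq\frac{\rho(f)}2+\frac16.
\]

If \(C=0\) and \(\sum_iQ_i^2\neq0\), then \(g\) has order four, so
\(\mexp_0(g)\geq1/4\) by (M1).  Since \(\rho(f)\leq r\),
\[
  \mexp_0(f)\geq\frac r2+\frac14\geq\frac{\rho(f)}2+\frac14.
\]

If \(C=0\) and \(\sum_iQ_i^2=0\), then Lemma~\ref{lem:dependent} gives
\[
  \mexp_0(f)\geq\frac r2\geq\frac{\rho(f)}2+\frac14.\qedhere
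\]
\end{proof}

The counting argument in the second half of the next proof is borrowed from
the theory of cap sets~\cite{BCC17}.

\begin{corollary}[An exact criterion for semistability]
\label{cor:kronecker}
Let \(f\neq0\) be a cubic form in \(N\) variables.  If \(f\) is semistable, then
\(\mexp_0(f^{\boxtimes\ell})\geq(N^\ell+1)/6\) for all \(\ell\geq1\).  If \(f\)
is unstable, then there is \(\theta\in(0,1)\) such that
\(\mexp_0(f^{\boxtimes\ell})\leq(\theta N)^\ell\) for all \(\ell\geq1\).
\end{corollary}

\begin{proof}
If \(f\) is semistable, its orbit closure contains a nonzero multiple \(h\) of
a balanced form.  Then \(h^{\boxtimes\ell}\) lies in the
\(\SL(N^\ell)\)-orbit closure of \(f^{\boxtimes\ell}\), and it is semistable by
Lemma~\ref{lem:balanced}.  Hence \(f^{\boxtimes\ell}\) is semistable, and
Theorem~\ref{thm:rank} applies with \(\rho=N^\ell/3\).

If \(f\) is unstable, the Hilbert--Mumford criterion~\cite{MFK94} gives
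coordinates and integers \(a_i\) with \(\sum a_i=0\) such that
\(a_i+a_j+a_k\geq1\) whenever \(f_{ijk}\neq0\).  For a multi-index
\(I=(i_1,\ldots,i_\ell)\), put \(a_I:=a_{i_1}+\cdots+a_{i_\ell}\).  Every
monomial of \(f^{\boxtimes\ell}\) contains a variable \(x_I\) with
\(a_I\geq\ell/3\).  Give these variables weight one and the others weight zero.
For every \(\tau>0\) we obtain
\[
  \mexp_0(f^{\boxtimes\ell})
  \leq\#\{I\mid a_I\geq\ell/3\}
  \leq\Bigl(\sum_{i}e^{\tau(a_i-1/3)}\Bigr)^{\ell}.
\]
At \(\tau=0\), the sum in parentheses has value \(N\) and derivative \(-N/3\).
It is therefore less than \(N\) for small \(\tau>0\).
\end{proof}

\section{Severi varieties, rigidity, and the gap theorem}
\label{sec:gap}

We use the following results of Zak \cite[Chapters~II and~IV]{Zak93}.

\begin{theorem}[Zak]
\label{thm:zak}
Let \(Z\subset\PP^m\) be a smooth irreducible nondegenerate projective variety
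of dimension \(k\geq1\) with \(\Sec(Z)\neq\PP^m\).  Then \(m\geq3k/2+2\).  If
equality holds, then \(Z\) is projectively equivalent to one of
\(Z_1,Z_2,Z_4,Z_8\).
\end{theorem}

We also use two classical properties of these varieties.  First, the group in
Table~\ref{tab:severi} acts irreducibly on \(\C^{3a+3}\), with \(Z_a\) as its
closed orbit in projective space.  Second,
\begin{equation}
\label{eq:ideal}
  \text{the homogeneous ideal of \(Z_a\) is generated by the first partial
  derivatives of \(F_a\).}
\end{equation}
Indeed, the ideal of a highest weight orbit is generated by quadrics by
Kostant's theorem \cite[Section~16.2]{Lan12}.  Here the space of all quadrics
has two irreducible summands, the Cartan square and the span of the partial
derivatives.  Their dimensions are \(15+6\), \(36+9\), \(105+15\), and
\(351+27\) in the four cases.

\subsection{Points below the gap}

\begin{proposition}
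\label{prop:local}
Let \(X=V(f)\) be a semistable cubic, and suppose that
\(\mexp_p(X)<(N+4)/6\).  In any presentation \eqref{eq:normal-form} at \(p\),
\[
  C=0,\qquad N=3r-3,\qquad k=2r-4,\qquad \sum_iQ_i^2=0,\qquad g=O(7).
\]
Moreover, \(\mexp_p(X)\geq(N+3)/6\), with equality if and only if \(g=0\).
\end{proposition}

\begin{proof}
If \(C\neq0\), then Lemma~\ref{lem:exponent-step}, Theorem~\ref{thm:rank}, and
Lemma~\ref{lem:rank-step} give
\[
  \mexp_p(X)\geq\frac{r+\rho(C)}2+\frac16\geq\frac{N+4}6.
\]
Hence \(C=0\), and Lemma~\ref{lem:rank-step} gives \(3r\geq N+3\).  On the
other hand, \(r/2\leq\mexp_p(X)\) gives \(3r<N+4\).  Thus \(3r=N+3\) and
\(k=N-1-r=2r-4\).  It follows that
\[
  \mexp_p(X)=\frac{N+3}6+\mexp_0(g),
  \qquad
  0\leq\mexp_0(g)<\frac16.
\]
By (M1), either \(g=0\), or \(g\) has order at least seven and positive
exponent.  In both cases \eqref{eq:residual} gives \(\sum_iQ_i^2=0\).
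\end{proof}

In the next two subsections, \(f\) and \(p\) are as in
Proposition~\ref{prop:local} and \(N\geq4\).  Then \(r\geq3\) and \(k\geq2\).
Assign the weights
\begin{equation}
\label{eq:grading}
  x_0\mapsto-1,\qquad y_i\mapsto1,\qquad z_j\mapsto0.
\end{equation}
The parts of \(f\) of weights \(1\), \(2\), and \(3\) are the three terms of
\[
  f=f_0+R_2+R_3,
  \qquad
  f_0:=x_0q(y)+\sum_iy_iQ_i(z).
\]
The total weight is \(r-1=N/3\).  By Lemma~\ref{lem:hm}, the cubic
\(X_0:=V(f_0)\) is semistable.

\subsection{The one-parameter-subgroup limit}

Let \(Z\subset\PP^n\) be the closure of
\[
  \Gamma:=\bigl\{\bigl(1:-\tfrac12Q(z):z\bigr)\bigm|z\in\C^k\bigr\}.
\]

\begin{proposition}
\label{prop:limit}
The variety \(Z\) is a Severi variety, and \(X_0=\Sec(Z)\).
\end{proposition}

\begin{proof}
\emph{Step 1: \(Z\) is smooth.}
By (M2), the set
\[
  \Sigma:=\{x\in X_0\mid\mexp_x(X_0)\leq(N+3)/6\}
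\]
is closed.  Apply Proposition~\ref{prop:local} to the semistable cubic \(X_0\)
at any point \(x\in\Sigma\).  The quadratic part there has rank
\((N+3)/3=r\), and the residual germ is zero.  Thus \((X_0,x)\) is
analytically the product of the cone \(\{q=0\}\subset\C^r\) with \(\C^k\).  In
this model \(\Sigma\) is \(\{0\}\times\C^k\).  Hence \(\Sigma\) is smooth of
pure dimension \(k\).

Because \(\sum_iQ_i^2=0\), we have
\begin{equation}
\label{eq:square}
  f_0(1,y,z)=q\bigl(y+\tfrac12Q(z)\bigr).
\end{equation}
So \(\Gamma\subset\Sigma\).  Being irreducible of dimension \(k\), its closure
\(Z\) is a connected component of \(\Sigma\), and is smooth.

\emph{Step 2: the linear span \(L\) of \(Z\) is not contained in \(X_0\).}
Let \(U\subset\C^r\) be the span of the vectors \(Q(z)\), and put
\(u:=\dim U\).  The three entries of the parametrization of \(\Gamma\) have
different degrees in \(z\), so \(L=\PP(\C\oplus U\oplus\C^k)\).

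Suppose that \(L\subset X_0\).  The coefficient of \(x_0\) shows that
\(q|_U=0\).  There are then linear coordinates \(\eta_1,\ldots,\eta_r\) on
\(\C^r\) such that
\[
  q=\sum_{j=1}^{u}\eta_j\eta_{u+j}+\sum_{j>2u}\eta_j^2,
\]
where \(\eta_1,\ldots,\eta_u\) span the forms \(y\mapsto\sum_iv_iy_i\) with
\(v\in U\).  In particular, \(\sum_iy_iQ_i(z)\) lies in the ideal
\((\eta_1,\ldots,\eta_u)\).  Give weight \(1\) to \(\eta_1,\ldots,\eta_u\),
weight \(1/2\) to \(\eta_j\) for \(j>2u\), and weight \(0\) to all the other
coordinates.  This weighting of \(f_0\) is admissible.  As \(r\geq3\), its
total weight is
\[
  \frac r2<r-1=\frac N3,
\]
which contradicts Lemma~\ref{lem:hm}.

\emph{Step 3: application of Zak's theorem.}
A line through two singular points of a cubic lies on the cubic.  Therefore
\(\Sec(Z)\subset X_0\cap L\neq L\), and Theorem~\ref{thm:zak} gives
\[
  \dim L\geq\frac{3k}2+2=3r-4=n.
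\]
Thus \(L=\PP^n\), equality holds, and \(Z\) is a Severi variety.  Its secant
variety is a cubic hypersurface contained in \(X_0\), so it equals \(X_0\).
\end{proof}

\subsection{Rigidity}

\begin{proposition}
\label{prop:rigidity}
The cubic \(X\) is projectively equivalent to \(X_0\).
\end{proposition}

\begin{proof}
We remove \(R_2\) and then \(R_3\) by linear substitutions fixing \(p\).

Let \(R\) be a cubic form of weight \(j\in\{2,3\}\) for the grading
\eqref{eq:grading}, and suppose that \(R\) vanishes on \(Z\).  By
Proposition~\ref{prop:limit} and \eqref{eq:ideal}, we have \(R=\xi f_0\) for a
linear vector field \(\xi\).  Taking graded parts, we may assume that \(\xi\)
raises weights by exactly \(j-1\).  Then \(\xi\) is nilpotent, it kills the
\(y_i\), and it sends the variables \(z\) to linear forms in \(y\).  Hence
\(\exp(-\xi)\) is a linear substitution fixing \(p\).  Note also that the cubic
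monomials of weight at least two are those of type \(yyz\), of weight two, and
those of type \(yyy\), of weight three.

Put \(v:=y+\frac12Q(z)\).  By \eqref{eq:square},
\begin{equation}
\label{eq:shifted}
  f(1,y,z)=q(v)+R_2\bigl(v-\tfrac12Q,z\bigr)+R_3\bigl(v-\tfrac12Q\bigr).
\end{equation}
The critical point in the variables \(v\) satisfies \(v(z)=O(3)\), so
\[
  g=R_2\bigl(-\tfrac12Q(z),z\bigr)+O(6).
\]
The first term is homogeneous of degree five, and it is zero because
\(g=O(7)\).  Thus \(R_2\) vanishes on \(Z\).  Writing \(R_2=\xi f_0\) as above,
we obtain
\[
  \exp(-\xi)f=f_0+R_3'(y)
\]
for some cubic form \(R_3'\).

We may therefore assume that \(R_2=0\).  Proposition~\ref{prop:local} applies
to this new presentation at \(p\), so again \(g=O(7)\).  Now
\eqref{eq:shifted} gives \(v(z)=O(4)\) and
\[
  g=R_3\bigl(-\tfrac12Q(z)\bigr)+O(8).
\]
The first term is homogeneous of degree six, so it is zero.  Hence \(R_3\)
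vanishes on \(Z\), and \(R_3=\xi'f_0\) with \(\xi'\) raising weights by two.
Then \(\exp(-\xi')f=f_0\).
\end{proof}

\begin{theorem}[Gap theorem]
\label{thm:gap}
Let \(n\geq3\).  A cubic \(X\subset\PP^n\) is semistable with
\(\mexp(X)<(n+5)/6\) if and only if it is projectively equivalent to a Severi
cubic.  In that case \(\mexp(X)=(n+4)/6\).
\end{theorem}

\begin{proof}
Necessity follows from Propositions~\ref{prop:limit}
and~\ref{prop:rigidity}.  Conversely, \(F_a\) is semistable by
Lemma~\ref{lem:balanced}.  It is singular along \(Z_a\), which has codimension
\(a+2=(n+4)/3\).  Thus \(\mexp\leq(n+4)/6\) by \eqref{eq:codim}, and equality
holds by Proposition~\ref{prop:local}.
\end{proof}

\section{Singular loci and sharpness}
\label{sec:consequences}

Recall that a hypersurface is \(j\)-Du Bois if and only if
\(\mexp\geq j+1\), and \(j\)-rational if and only if \(\mexp>j+1\); see
\cite{Par25} and the references given there.

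\begin{corollary}
\label{cor:singular-locus}
Let \(X\subset\PP^n\) be a semistable cubic with \(n\geq3\), and let
\(j\geq1\).
\begin{enumerate}
\item One has \(\dim\Sing(X)\leq(2n-5)/3\), unless \(X\) is a Severi cubic.  In
that case \(\dim\Sing(X)=(2n-4)/3\).
\item If \(n\geq8\) and \(X\) is not the determinant \(V(F_2)\subset\PP^8\),
then \(X\) is locally factorial.
\item If \(n\geq6j+1\), then \(X\) is \(j\)-Du Bois.  If \(n\geq6j+2\), then
\(X\) is \(j\)-rational, except for the Severi cubics with
\((j,n)=(1,8),(2,14),(4,26)\).
\end{enumerate}
\end{corollary}

\begin{proof}
If \(X\) is not a Severi cubic, then Theorem~\ref{thm:gap} and
\eqref{eq:codim} show that \(\Sing(X)\) has codimension at least \((n+5)/3\) in
\(\PP^n\).  This proves~(1).  Under the hypotheses of~(2), it follows from~(1)
that \(\Sing(X)\) has codimension at least four in \(X\).  A local complete
intersection that is smooth in codimension three is locally factorial
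\cite[Expos\'e~XI, Corollaire~3.14]{SGA2}.  Part~(3) follows from
Theorem~\ref{thm:gap}, since none of \(5,8,14,26\) is congruent to \(1\) modulo
\(6\).
\end{proof}

\begin{proposition}
\label{prop:sharpness}
One has \(m(n,3)=(n+4)/6\) for \(n=5,8,14,26\), and \(m(n,3)=(n+5)/6\) for
\[
  n=3,4,6,7,9,13,15,25,27.
\]
For \(n\geq27\), one has \(m(n,3)<5(n+1)/27+4\).
\end{proposition}

\begin{proof}
The lower bounds and the first assertion are contained in
Theorem~\ref{thm:gap}.  It remains to give examples.  All of them are
semistable by Lemma~\ref{lem:balanced}.

Restrict \(F_a\) to the matrices of trace zero, so that \(n=3a+1\).  For
\(a=1,2,4,8\), this space is an irreducible representation of \(\SO(3)\),
\(\SL(3)\), \(\operatorname{Sp}(6)\), and the exceptional group of type
\(\mathrm F_4\), respectively, and the restricted cubic is a nonzero invariant.
It is singular along a hyperplane section of \(Z_a\).  Hence \eqref{eq:codim}
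gives \(\mexp\leq(a+2)/2=(n+5)/6\).  This covers \(n=4,7,13,25\).

Next put \(F_0:=x_1x_2x_3\), which is a multiple of a balanced form.  For
\(a=0,1,2,4,8\), consider \(F_a+w^3\), where \(w\) is a new variable, so that
\(n=3a+3\).  Apply (M3) at a point of \(V(F_a)\) with exponent \((a+2)/2\).
This gives
\[
  \mexp\leq\frac{a+2}2+\frac13=\frac{n+5}6,
\]
which covers \(n=3,6,9,15,27\).

Finally, write \(N=27u+v\) with \(u\geq1\) and \(0\leq v\leq26\).  Let \(f\) be
the sum of \(u\) copies of \(F_8\) and \(v\) cubes, in disjoint sets of
variables.  Lemma~\ref{lem:cone} gives \(\mexp_0(F_8)=5\), so
\(\mexp_0(f)=5u+v/3<N/3\) by (M3).  Using Lemma~\ref{lem:cone} again,
\[
  \mexp(V(f))=5u+\frac v3=\frac{5N+4v}{27}<\frac{5N}{27}+4.\qedhere
\]
\end{proof}

\section{Higher degree and quintic threefolds}
\label{sec:higher-degree}

A product of semistable forms is semistable, because the least weight for a
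one-parameter subgroup is additive in products.  For \(d\geq4\) there are
therefore reducible semistable hypersurfaces, and \(m(n,d)\leq1\).  The problem
then concerns log canonical thresholds, and a standard use of Nadel vanishing
replaces the induction of Section~\ref{sec:rank}.

\begin{proposition}
\label{prop:quadric}
Let \(X\subset\PP^n\) be semistable of degree \(d\geq4\), with \(n\geq3\), and
put \(c:=\mexp(X)\).  Assume either that \(c\leq1/\lfloor d/2\rfloor\), or that
\(n\geq5\) and \(c<3/d\).  Then \(X\) contains an irreducible quadric with
multiplicity exactly \(1/c\).
\end{proposition}

\begin{proof}
In both cases \(c<3/d<1\), so \(c=\lct(\PP^n,X)\).  The multiplier ideal
\(\mathcal J:=\mathcal J(\PP^n,cX)\) defines a nonempty subscheme \(Y\).
Suppose that no component of \(X\) has multiplicity \(1/c\).  Then all
coefficients of \(cX\) are less than one, and \(\dim Y\leq n-2\).

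Nadel vanishing \cite[Theorem~9.4.8]{Laz04} gives \(H^i(\mathcal J(j))=0\) for
\(i>0\) and \(j+n+1>cd\), hence for all \(j\geq2-n\).  Also
\(H^0(\mathcal J(j))=0\) for \(j\leq0\).  Consequently
\[
  \chi(\mathcal O_Y)=1,
  \qquad
  \chi(\mathcal O_Y(j))=0\quad(2-n\leq j\leq-1).
\]
The Hilbert polynomial of \(Y\) has degree at most \(n-2\), so it is
\(\binom{j+n-2}{n-2}\).  Thus \(Y\) has dimension \(n-2\) and degree one, and
it contains a linear space \(\Lambda\) of codimension two.

Put \(\mu:=\mult_\Lambda X\).  The restriction of \((\PP^n,cX)\) to a general
plane is not klt at the point where the plane meets \(\Lambda\).  On a smooth
surface, a divisor with coefficients less than one and multiplicity at most
one defines a klt pair \cite[Theorem~4.5]{KM98}.  Hence \(\mu>1/c\).  In the
first case \(\mu\geq\lfloor d/2\rfloor+1>d/2\), and in the second
\(\mu>d/3\).  In either case \(\mu>2d/N\).  Give weight \(1/\mu\) to the two
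equations of \(\Lambda\) and weight zero to the other coordinates.  This
admissible weighting has total weight \(2/\mu<N/d\), contrary to
Lemma~\ref{lem:hm}.

So \(X\) has a component of multiplicity \(1/c>d/3\), necessarily of degree at
most two.  If it were a hyperplane, giving its equation the weight \(c<N/d\)
would again contradict Lemma~\ref{lem:hm}.
\end{proof}

\begin{theorem}
\label{thm:higher-degree}
Let \(n\geq3\), \(d\geq4\), and \(e:=\lfloor d/2\rfloor\).  Every semistable
\(X\subset\PP^n\) of degree \(d\) has \(\mexp(X)\geq1/e\), with equality if and
only if \(X\) contains a quadric with multiplicity \(e\).  If \(d\) is even or
\(d\geq n+1\), then \(m(n,d)=1/e\).  If \(d\) is odd and \(9\leq d\leq n\),
then \(m(n,d)=1/(e-1)\).
\end{theorem}

\begin{proof}
A quadric occurs in \(X\) with multiplicity at most \(e\), and multiplicity
\(e\) forces \(\mexp(X)\leq1/e\).  The first assertion therefore follows from
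Proposition~\ref{prop:quadric}.  For even \(d\), the \(e\)-th power of a smooth
quadric is semistable and attains the bound.

Let \(d\geq N\) be odd, and consider
\[
  f=x_0(x_0^2+x_1^2+\cdots+x_n^2)^e.
\]
It is fixed by \(H=\SO(n)\) acting on \(x_1,\ldots,x_n\).  The centralizer of
\(H\) in \(\SL(N)\) is the torus \(\operatorname{diag}(t^{-n},t,\ldots,t)\).
Its weights on \(f\) are \(d-Nj\) for \(j=1,3,\ldots,d\).  The first is
nonnegative and the last is negative, so the closure of the torus orbit of
\(f\) contains a nonzero closed torus orbit.  By Luna's
criterion~\cite{Lun75}, an \(H\)-fixed form with closed orbit under the
centralizer has closed \(\SL(N)\)-orbit.  Hence \(f\) is semistable, and
\(m(n,d)=1/e\).

Finally, let \(d\) be odd with \(9\leq d\leq n\).  The product of a smooth
cubic and the \((e-1)\)-st power of a smooth quadric is semistable, so
\(m(n,d)\leq1/(e-1)\).  Suppose that a semistable \(X\) has
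\(\mexp(X)<1/(e-1)\).  Since \(1/(e-1)=2/(d-3)\leq3/d\),
Proposition~\ref{prop:quadric} shows that \(X\) contains a quadric with
multiplicity \(e\).  The remaining component is a hyperplane.  Giving its
equation the weight \(1<N/d\) contradicts Lemma~\ref{lem:hm}.
\end{proof}

\begin{corollary}[Quintic threefolds]
\label{cor:quintic}
Every semistable quintic threefold has \(\mexp\geq1/2\).  Those with
\(\mexp=1/2\) all map to the point of the GIT quotient represented by
\[
  x_0(x_1x_2+x_3x_4)^2.
\]
This point lies on the nineteen-dimensional boundary component
\(\Theta_{18}\) of~\cite{Shi26a}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:higher-degree}, the bound holds and is attained, and
equality forces \(f=x_0B^2\) with \(B\) a quadratic form.  The weighting
\((1,0,0,0,0)\) is admissible and has total weight \(1=N/d\).  By
Lemma~\ref{lem:hm}, the form \(x_0(B|_{x_0=0})^2\) is semistable and has the
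same image as \(f\).  The quadric \(B|_{x_0=0}\) has rank four, since a
variable that does not occur could be given an arbitrarily negative weight.
Finally, \(\Theta_{18}\) is the closure of the image of the semistable forms
\(x_0B_4(x_1,\ldots,x_4)\), with \(B_4\) a quartic.
\end{proof}

\section{Comparison with earlier bounds and characterizations}
\label{sec:comparison}

\paragraph*{Results already obtained in \cite{Par25}.}
The cone formula, the first lower bound for \(m(n,3)\) that is linear in
\(n\), and the sharp values for \(n\leq5\) are in Park's paper.  His linear
bound combines an estimate for the codimension \(c\) of the singular locus
with the inequality \(\mexp(X)\geq c/3\).  For a Severi cubic one has
\(c=(n+4)/3\), so this route gives only \((n+4)/9\) even when \(c\) is known
exactly.  Here the order of deduction is reversed.  We bound the exponent
first, and the optimal bound on the singular locus follows from
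\eqref{eq:codim}.

\paragraph*{Estimates for singular and Hessian loci.}
Bonolis, Browning, Glas, and Wang \cite[Section~3]{BBGW26} also use
semistability to control the singular and Hessian loci of a cubic form, for an
arithmetic purpose.  Lemma~\ref{lem:rank-step} with \(C=0\) is an elementary
estimate of this kind, and we claim no priority for it or for the weak
inequality \(\dim\Sing(X)\leq(2n-4)/3\).

\paragraph*{Characterizations of the Severi cubics.}
The exponents in Table~\ref{tab:severi} can also be read off from the classical
\(b\)-functions of the forms \(F_a\).  Zak's theorem starts from a smooth
variety.  Fu, Jeong, and Zak~\cite{FJZ20} characterize the Severi cubics by a
condition on infinitesimal automorphisms, among cubics with nonzero Hessian
and smooth singular locus.  In Theorem~\ref{thm:gap} the only assumptions are
semistability and one inequality at one point, and the smoothness of the
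singular locus is part of the conclusion.

\paragraph*{What remains open.}
By Theorem~A, every limit point of the sequence \(m(n,3)/n\) lies in
\([1/6,5/27]\).  We do not know whether sums of Cartan cubics are
asymptotically the most singular semistable cubics.

\end{document}
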